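# Nets of Tuples and Degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $\varepsilon$-$t$-net of a hypergraph on $n$ vertices is a family of $t$-element sets such that every edge with at least $\varepsilon n$ vertices contains one of them. Alon, Jartoux, Keller, Smorodinsky and Yuditsky asked whether, in natural situations, small $\varepsilon$-nets force $\varepsilon$-$t$-nets of about the same size. We prove that they do in every hereditary class, with a constant independent of $t$, once $n$ exceeds a polynomial in $t/\varepsilon$. We also remove the factor $\log t$ from their bound for VC-dimension $d$, which gives the optimal order $\frac d\varepsilon\log\frac1\varepsilon$ for every $t$ and all large $n$.

We then consider edges that are large only in terms of $t$. If a hereditary class has *weighted* $\varepsilon$-nets of linear size, we obtain $\varepsilon$-$t$-nets of size $O(1/\varepsilon)$ as soon as $\varepsilon n$ exceeds a polynomial in $t$. The proof derives a degeneracy property from colorability by an entropy argument. Unweighted nets of linear size do not suffice for this conclusion, even for $t=2$.

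The results apply to rectangles, to pseudo-disks, and to set systems of bounded hereditary discrepancy.

## 1. Introduction and three motivating problems

An $\varepsilon$-net is a set of vertices that meets every large edge of a hypergraph. Haussler and Welzl [12] showed that bounded VC-dimension guarantees nets whose size does not depend on the number of vertices. Much of the later work concerns classes in which their bound can be improved.

Alon, Jartoux, Keller, Smorodinsky and Yuditsky [2] replaced vertices by $t$-element sets, one of which must lie entirely inside each large edge. These *$\varepsilon$-$t$-nets* arise in secret sharing and in Turán-type problems, and they have become a tool for Zarankiewicz's problem [13].

Choosing one vertex from each member of an $\varepsilon$-$t$-net gives an $\varepsilon$-net. The authors of [2, Section 3] asked about the converse: does a hypergraph with small $\varepsilon$-nets have $\varepsilon$-$t$-nets of about the same size? They observed that adding one vertex to all edges gives an artificial counterexample. They suggested that the answer might still be positive in natural scenarios and for large vertex sets, and confirmed this for $t=2$ in several geometric cases.

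We answer the question for all *hereditary* classes, that is, classes closed under deleting vertices and edges. The usual geometric and logical classes are of this kind. The following problems illustrate the results.

**Problem 1.** Given a large set of $n$ points in the plane, how many $t$-element subsets are needed so that every axis-parallel rectangle with at least $\varepsilon n$ points contains one of them?

> We show that $O(\frac1\varepsilon\log\log\frac1\varepsilon)$ disjoint subsets suffice, with an absolute constant (Section 7.1).

**Problem 2.** Intersection hypergraphs of pseudo-disks have $\varepsilon$-$t$-nets of size $O(t^5/\varepsilon)$ [13]. Must the size grow with $t$?

> It need not, provided that $\varepsilon n$ exceeds a fixed polynomial in $t$ (Section 7.2).

**Problem 3.** For vertices $u,v,w$ of a planar graph, consider the set of vertices within distance $10$ of both $u$ and $v$, but not of $w$. Can one choose $O(1/\varepsilon)$ groups of $t$ vertices so that each such set with at least $\varepsilon n$ elements contains a whole group?

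> Yes, under the same proviso. The same holds for every first-order definable family in a class of bounded expansion (Section 7.3).

Section 2 gives the definitions and summarizes the results. Section 3 treats hypergraphs of bounded VC-dimension, and Section 4 answers the question above. Sections 5 and 6 concern the range in which $\varepsilon n$ is bounded in terms of $t$. Applications follow in Section 7.

## 2. Preliminaries and summary of the results

### 2.1. Hypergraphs and nets

A hypergraph $H=(V,\mathcal E)$ has a finite nonempty vertex set, and we write $n=|V|$. It is *$h$-uniform* if all its edges have $h$ vertices. Its *trace* on $X\subseteq V$ is
$$H|_X=(X,\{S\cap X:S\in\mathcal E\}).$$
A class $\mathscr C$ is *hereditary* if it is closed under taking traces and deleting edges.

Throughout, $0<\varepsilon\le1$, the integer $t$ is positive, and $\log$ has base $2$. An edge is *large* if it has at least $\varepsilon n$ vertices. An *$\varepsilon$-net* is a set of vertices meeting every large edge. An *$\varepsilon$-$t$-net* is a family of $t$-subsets of $V$ such that every large edge contains one of them.

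Let $g_{\mathscr C}(\varepsilon)$ be the supremum, over $H\in\mathscr C$, of the minimum size of an $\varepsilon$-net of $H$.

### 2.2. VC-dimension and crossings

The *VC-dimension* of $H$ is the maximum size of a set $X$ such that every subset of $X$ is an edge of $H|_X$. If it is at most $d$, the Sauer–Shelah lemma bounds the number of traces on any set of at most $m$ vertices by $(\mathrm em/d)^d$, for $m\ge d\ge1$.

We say that $H$ has *type* $(d,d^*,c^*)$, where $d\ge1$ is an integer and $d^*>1$, if its VC-dimension is at most $d$ and any $m\ge1$ edges divide $V$ into at most $c^*m^{d^*}$ nonempty cells. Traces and edge deletions preserve the type. By Assouad's theorem [6], VC-dimension at most $d$ implies type $(d,2^{d+1},c^*)$ for some $c^*$ depending only on $d$.

If all subsets of $X$ are edges of $H|_X$, then a $\frac12$-net of this trace has more than $|X|/2$ vertices. Hence the members of a hereditary class with $g_{\mathscr C}(1/2)<\infty$ have a common type.

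We use two classical results.

**Theorem 2.1** (Welzl, Chazelle and Welzl [8]; see [16, Section 5.4]). *If $H$ has type $(d,d^*,c^*)$, its vertices can be ordered so that each edge separates at most $\kappa_0n^{1-1/d^*}$ pairs of consecutive vertices. Here $\kappa_0$ depends only on $d^*$ and $c^*$.*

**Theorem 2.2** (Vapnik and Chervonenkis; see [4]). *Suppose that $H$ has VC-dimension at most $d$, and draw $N\ge d$ independent uniform vertices. The probability that some large edge receives fewer than $\varepsilon N/2$ draws is at most*
$$4(2\mathrm eN/d)^d\,\mathrm e^{-\varepsilon N/16}.$$

### 2.3. Weights and colorings

A class has *linear weighted nets* if there is a constant $K$ with the following property: for every member, every weight $w:V\to\mathbb R_{\ge0}$ and every $\varepsilon$, there is an $\varepsilon$-net of weight at most $Kw(V)/(\varepsilon n)$. Such nets underlie the approximation algorithms for weighted geometric covering in [7, 20].

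A set of vertices is *independent* if it contains no edge. We only need the following consequence of having linear weighted nets.

**Definition 2.3.** A hereditary class is *fractionally colorable* if there are an integer $h\ge2$ and a real $0<\alpha\le1$ such that every $h$-uniform member has, for every nonnegative weight $w$, an independent set of weight at least $\alpha w(V)$.

**Observation 2.4.** *A hereditary class is fractionally colorable in each of the following cases:*

1. *it has linear weighted nets;*
2. *for some $h\ge2$ and $k$, every $h$-uniform member has a $k$-coloring with no monochromatic edge.*

*Proof.* In the first case, take $h=\max(2,\lceil2K\rceil)$. The complement of a cheapest $(h/n)$-net is independent and has at least half of the weight. In the second case, take a heaviest color class. ∎

### 2.4. Earlier bounds

For VC-dimension $d\ge2$ and small $\varepsilon$, the worst-case size of an $\varepsilon$-net has order $\frac d\varepsilon\log\frac1\varepsilon$ [12, 15]. The main theorem of [2] gives $\varepsilon$-$t$-nets of size
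$$O\Bigl(\frac{d(1+\log t)}{\varepsilon}\log\frac1\varepsilon\Bigr)\qquad\text{when }n\ge C\bigl((t-1)/\varepsilon\bigr)^{d^*}.$$
The same paper gives $\varepsilon$-$2$-nets of size $O(1/\varepsilon)$ for several planar classes. Keller and Smorodinsky [13] obtained $O(t^5/\varepsilon)$ for pseudo-disks when $\varepsilon n\ge2t$.

When $t$ is proportional to $\varepsilon n$, one obtains the *Mnets* of Mustafa and Ray [17]. Small Mnets are known for semi-algebraic classes of small shallow-cell complexity [10]. For $t=1$, Pálvölgyi [18] recently proved that a hereditary class has linear weighted nets whenever its members with sufficiently large edges are $2$-colorable.

### 2.5. Our results

Theorem 3.1 replaces the multiplicative factor $\log t$ of [2] by an additive one, under the same assumption on $n$ up to a constant. It removes the dependence on $t$ under a slightly stronger assumption.

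Theorem 4.1 is the transfer principle: all sufficiently large members of a hereditary class of VC-dimension $d$ have $\varepsilon$-$t$-nets of size at most $2d\,g_{\mathscr C}(\varepsilon/4)$.

Theorem 5.1 gives size $O(1/\varepsilon)$ in fractionally colorable classes, with a threshold on $\varepsilon n$ that does not depend on $\varepsilon$. Theorem 6.1 shows that $g_{\mathscr C}(\varepsilon)=O(1/\varepsilon)$ alone does not allow such a threshold.

## 3. Nets of Tuples and VC-Dimension

The result of this section is the following.

**Theorem 3.1.** *Let $H$ have type $(d,d^*,c^*)$ and let $\lambda\ge2$. There is a constant $C$, depending only on $d^*$ and $c^*$, such that if $n\ge C(\lambda t/\varepsilon)^{d^*}$, then $H$ has an $\varepsilon$-$t$-net consisting of*
$$O\Bigl(\frac d\varepsilon\Bigl(\log\frac2\varepsilon+\frac{\log t}{\log\lambda}\Bigr)\Bigr)$$
*pairwise disjoint sets. The implied constant is absolute.*

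**About the bound.** For fixed $\gamma>0$, the choice $\lambda=2t^\gamma$ gives size $O(\frac d\varepsilon\log\frac2\varepsilon)$. For $d\ge2$ and small $\varepsilon$, this order is optimal for every $t$. Indeed, in the lower bound examples of [15], replace each vertex by the same large number of copies. This changes neither the VC-dimension nor the minimum size of an $\varepsilon$-net.

**Blocks.** As in [2], we cut the order of Theorem 2.1 into *blocks* of $t$ consecutive vertices. The last block may be incomplete. For an edge $S$, let $\partial S$ be the union of the incomplete block, if any, and all blocks meeting both $S$ and $V\setminus S$. With $\kappa=\kappa_0+1$, we have
$$|\partial S|\le\kappa t\,n^{1-1/d^*}.\tag{1}$$
If $y\in S\setminus\partial S$, then the block of $y$ is a $t$-subset of $S$.

We estimate the numbers of sampled vertices in $S$ and in $\partial S$ separately. Only the second estimate involves $t$. It uses the double sampling method of [12], with a long second sample as in [15].

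**Lemma 3.2.** *Let $\mathcal R$ be a family of subsets of $V$, each of size at most $\eta n$. Let $j,N,M$ be positive integers with $N\le M\le j/(2\eta)$. Suppose that $\mathcal R$ has at most $P$ traces on every set of at most $M$ vertices. Among $N$ independent uniform draws from $V$, the probability that some member of $\mathcal R$ receives at least $j$ draws is at most $2P(4N/M)^j$.*

*Proof.* Call the $N$ draws *early*, and make $M-N$ further *late* draws. If some member receives at least $j$ early draws, select one using only the early draws. It receives at most $j/2$ late draws in expectation, and hence at most $j$ with probability at least $1/2$.

It therefore suffices to bound by $P(4N/M)^j$ the probability that some member receives at least $j$ early and at most $j$ late draws. Fix the sequence of all $M$ draws, and choose the $N$ early positions uniformly at random. The members of $\mathcal R$ define at most $P$ sets of positions.

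For each such set $A$, fix $A'\subseteq A$ of size $\min(|A|,2j)$. If $A$ has at least $j$ early and at most $j$ late positions, then $A'$ has at least $j$ early positions. This has probability at most $\binom{2j}{j}(N/M)^j\le(4N/M)^j$. ∎

**Lemma 3.3.** *Let $N\ge d$ and $j\ge1$ be integers, let $\lambda\ge2$, and suppose that*
$$n^{1/d^*}\ge10\kappa\lambda tN/j.\tag{2}$$
*Draw $N$ independent uniform vertices. Except with probability at most*
$$4(2\mathrm eN/d)^d\mathrm e^{-\varepsilon N/16}+2(5\mathrm e\lambda Nt/d)^d\lambda^{-j},\tag{3}$$
*every large edge $S$ receives at least $\varepsilon N/2$ draws, while $\partial S$ receives fewer than $j$.*

*Proof.* The first term comes from Theorem 2.2. For the second, apply Lemma 3.2 to the sets $\partial S$, with
$$M=\lceil4\lambda N\rceil\le5\lambda N,\qquad\eta=\kappa t\,n^{-1/d^*}.$$
The hypotheses hold by (1) and (2). The trace of $\partial S$ on $M$ vertices is determined by the trace of $S$ on their blocks. Thus we may take $P=(\mathrm eMt/d)^d$. ∎

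*Proof of Theorem 3.1.* Let $c\ge4$ be a large absolute constant, and put
$$L=\log\frac2\varepsilon+\frac{\log t}{\log\lambda}\ge1,\qquad j=\lceil cdL\rceil,\qquad N=\lceil2j/\varepsilon\rceil.$$
Since $N\le3j/\varepsilon$, condition (2) holds when $n\ge(30\kappa\lambda t/\varepsilon)^{d^*}$.

We have $N/d\le6cL/\varepsilon\le6c\,4^L$, and both $\lambda$ and $t$ are at most $\lambda^L$. The two terms of (3) are therefore at most
$$4\bigl(12\mathrm ec\,4^L\mathrm e^{-cL/8}\bigr)^d\qquad\text{and}\qquad2\bigl(30\mathrm ec\,\lambda^{(4-c)L}\bigr)^d.$$
For $c$ large enough, each is less than $1/4$.

Fix a sample satisfying the conclusion of Lemma 3.3. Since $\varepsilon N/2\ge j$, every large edge $S$ contains a sampled vertex outside $\partial S$. The complete blocks that contain sampled vertices form the required net. ∎

## 4. Nets of Tuples in Hereditary Classes

We now answer the question from the introduction. Recall that a hereditary class has a type as soon as $g_{\mathscr C}(1/2)$ is finite.

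**Theorem 4.1.** *Let $\mathscr C$ be a hereditary class of type $(d,d^*,c^*)$. There is a constant $C$, depending only on the type, such that every $H\in\mathscr C$ with $n\ge C(t^2/\varepsilon^3)^{d^*}$ has an $\varepsilon$-$t$-net consisting of at most*
$$2d\cdot g_{\mathscr C}(\varepsilon/4)$$
*pairwise disjoint sets.*

Replacing the vertices of an arbitrary $\varepsilon$-net by their blocks may fail, because the net may meet $S$ only inside $\partial S$. We first pass to a trace in which each such set $\partial S$ has fewer than $2d$ vertices.

*Proof.* Take $c$ as in the preceding proof, and put
$$N=\Bigl\lceil\frac2\varepsilon\Bigl\lceil cd\log\frac2\varepsilon\Bigr\rceil\Bigr\rceil,\qquad j=2d,\qquad\lambda=120Nt.$$
Then $N\le12cd\,\varepsilon^{-3/2}$ and $\varepsilon N\ge8d$. For $C$ large enough, condition (2) holds and $n\ge2N^2$.

The first term of (3) is less than $1/4$, by the preceding computation with $L=\log(2/\varepsilon)$. The second equals $2(5\mathrm e/(120d))^d<1/4$. A vertex is drawn twice with probability at most $N^2/(2n)\le1/4$. Consequently, there is a set $Y$ of $N$ vertices such that every large edge $S$ satisfies
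$$|S\cap Y|\ge\varepsilon N/2\qquad\text{and}\qquad|\partial S\cap Y|<2d.\tag{4}$$

Set $Y_0=Y$. For $i=1,\dots,2d$, let $T_i$ be a smallest $(\varepsilon/4)$-net of $H|_{Y_{i-1}}$, and put $Y_i=Y_{i-1}\setminus T_i$. If $Y_{i-1}$ is empty, take $T_i=\emptyset$. The traces belong to $\mathscr C$, so the union $T$ of these disjoint sets has at most $2d\,g_{\mathscr C}(\varepsilon/4)$ vertices.

We claim that $|S\cap T|\ge2d$ for every large edge $S$. Otherwise, for every $i$,
$$|S\cap Y_{i-1}|\ge\varepsilon N/2-2d\ge\varepsilon N/4.$$
Then $S$ meets all $2d$ sets $T_i$, a contradiction.

By (4), every large edge $S$ therefore contains a vertex of $T\setminus\partial S$. The complete blocks meeting $T$ form the required net. ∎

## 5. Colorings and Degeneracy

Theorems 3.1 and 4.1 require $\varepsilon n$ to grow with $1/\varepsilon$. Some such assumption is necessary in general. The lines of a projective plane of order $q$ have VC-dimension $2$, but for $\varepsilon=(q+1)/n$ each line needs its own pair, so an $\varepsilon$-$2$-net has about $1/\varepsilon^2$ members.

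This obstruction disappears in fractionally colorable classes. Such a class has VC-dimension at most $h/\alpha$, because independent sets of a complete $h$-uniform hypergraph have fewer than $h$ vertices. In particular, it has a type.

**Theorem 5.1.** *Let $\mathscr C$ be a fractionally colorable hereditary class of type $(d,d^*,c^*)$. There is a constant $C$ such that, for all $\varepsilon$, $t$ and $0<\gamma\le1$, every $H\in\mathscr C$ with*
$$\varepsilon n\ge Ct^{(1+\gamma)d^*}$$
*has an $\varepsilon$-$t$-net of size at most $C/(\gamma\varepsilon)$.*

**About the exponent.** It cannot be reduced below $d^*$. Fix $D\ge2$, let $q$ be prime, and take $V=\mathbb F_q^D$. The edges are the sets $\{x:f(x)\ne0\}$, where $f$ is a nonzero affine function. Each has at least $n/2$ vertices. The zero pattern of $m$ affine functions at a point is determined by a flat cut out by at most $D$ of them, so we may take $d^*=D$.

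For any $X\subseteq V$, give distinct colors to the points of an affine basis of $X$, and one more color to all remaining points. Every nonempty edge of the trace on $X$ contains a basis point. Hence these hypergraphs generate a fractionally colorable class, with $h=2$ and $\alpha=1/(D+2)$.

The values of a random affine function are pairwise independent. By Chebyshev's inequality, it has no zero on a given $t$-set with probability at most $q/t$. A $\frac12$-$t$-net therefore has at least $t/(2q)$ members, and bounded size requires $n=\Omega(t^D)$.

**About the proof.** We first show that most edges of a suitable uniform hypergraph contain an arc of a digraph of bounded out-degree (Lemma 5.2). This bounds the size of nearly disjoint families (Lemma 5.3). We then apply Theorem 3.1 inside each member of a maximal such family.

The principle that robust colorability forces small degrees goes back to Alon's theorem on list coloring [1], extended to linear hypergraphs in [3]. Pálvölgyi [18] also colors a random sample and treats its vertices in order of weight.

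### 5.1. Digraphs of bounded out-degree

An edge *contains* an arc if it contains both of its ends.

**Lemma 5.2.** *For every fractionally colorable hereditary class $\mathscr C$, there are an integer $r\ge2$ and a constant $\Delta\ge1$ with the following property. If $H\in\mathscr C$ is $r$-uniform and $\mu$ is a probability distribution on its edges, then there is a loopless digraph on $V$, with out-degrees at most $\Delta$, such that the edges containing an arc have measure at least $1/2$.*

*Proof.* Let $h$ and $\alpha$ be as in Definition 2.3. Define
$$\Lambda=\mathrm e^{1+2/\alpha},\qquad B=\Lambda^h,\qquad c_0=\frac{\alpha}{8\Lambda},\qquad c_{i+1}=\frac{c_i^3}{16B^2}.$$
With $c=c_{h-1}$, put
$$r=\Bigl\lceil\frac{2B^2}{c^3}\Bigr\rceil,\qquad p=\frac c{2r},\qquad\eta=\Bigl(\frac{c\,p^{h+1}}{\Lambda r}\Bigr)^2,\qquad\Delta=\frac r\eta.$$

Write $\mu_v=\mu\{S:v\in S\}$. For $u\ne v$, include the arc $(v,u)$ if
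$$\mu\{S:u,v\in S\}>\eta\mu_v.$$
For fixed $v$, the left sides sum to $(r-1)\mu_v$. Hence all out-degrees are at most $\Delta$.

Let $\nu$ be the restriction of $\mu$ to the edges containing no arc. Suppose, for a contradiction, that its total mass exceeds $1/2$. Put $w(v)=\nu\{S:v\in S\}$, so that $w(V)\ge r/2$. Order the vertices by nonincreasing weight.

Choose $X\subseteq V$ by including each vertex independently with probability $p$. The traces on $X$ with exactly $h$ vertices form a member of $\mathscr C$. For each outcome $X$, fix an independent set $I\subseteq X$ of this member with $w(I)\ge\alpha w(X)$.

The *past* of $v$ is the restriction of $I$ to the vertices preceding $v$. Define
$$x_v=\frac{\Pr[v\in I\mid\text{past of }v]}p,\qquad g_v=x_v\mathbf 1[x_v\le\Lambda],\qquad f_v=\frac{\mathbf 1[v\in I]\,\mathbf 1[x_v\le\Lambda]}p.$$
Then $\mathbb E[f_v\mid\text{past of }v]=g_v\le\Lambda$, and both $f_v$ and $g_v$ lie in $[0,1/p]$.

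▷ **Claim 1.** $\sum_vw(v)\,\mathbb Eg_v\ge\alpha r/4$.

*Proof of the claim.* Let $U$ be an initial segment of the order. For $A\subseteq U$,
$$\Pr[I\cap U=A]\le\Pr[A\subseteq X]=p^{|A|}.$$
Thus the entropy of $I\cap U$, in natural units, is at least $\mathbb E|I\cap U|\cdot\ln(1/p)$. The entropy of a Bernoulli variable with mean $a$ is at most $a\ln(\mathrm e/a)$. The chain rule therefore gives
$$\sum_{v\in U}\mathbb E\Bigl[px_v\ln\frac1p\Bigr]\le\sum_{v\in U}\mathbb E\Bigl[px_v\ln\frac{\mathrm e}{px_v}\Bigr].$$
Equivalently, $\sum_{v\in U}\mathbb E\varphi(x_v)\le0$, where $\varphi(x)=x\ln(x/\mathrm e)$ and $\varphi(0)=0$.

The weight $w$ is a nonnegative combination of indicator functions of initial segments. Hence $\sum_vw(v)\mathbb E\varphi(x_v)\le0$. Since
$$\varphi(x)\ge\frac2\alpha\,x\,\mathbf 1[x>\Lambda]-1\qquad(x\ge0),$$
we obtain $\sum_vw(v)\mathbb E[x_v-g_v]\le\alpha w(V)/2$. On the other hand,
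$$\sum_vw(v)\mathbb Ex_v=\frac{\mathbb Ew(I)}p\ge\alpha w(V).$$
Subtracting and using $w(V)\ge r/2$ proves the claim. ◁

For an edge $S$, let $v_1(S),\dots,v_r(S)$ be its vertices in order. For $j\in\{1,\dots,r\}$, abbreviate $f_{v_j(S)}$ and $g_{v_j(S)}$ to $f_j$ and $g_j$. For a set $J$ of indices, and for any random function $Z$ of an edge, write
$$F_J=\prod_{j\in J}f_j,\qquad\langle Z\rangle=\sum_S\nu(S)\,\mathbb EZ(S).$$
Conditioning repeatedly on the past of the last remaining vertex gives
$$\langle F_J\rangle\le\Lambda^{|J|}.\tag{5}$$

▷ **Claim 2.** If $|J|\le h$, all indices in $J$ are less than $j$, and $j<l$, then
$$\bigl|\langle F_J(f_j-g_j)g_l\rangle\bigr|\le c.$$

*Proof of the claim.* Let $\mathcal E_{uv}$ be the set of edges with $v_j(S)=u$ and $v_l(S)=v$. Put
$$b_{uv}=\sum_{S\in\mathcal E_{uv}}\nu(S)F_J(S),\qquad Z_v=\sum_u(f_u-g_u)b_{uv}.$$
The quantity to be estimated is $\sum_v\mathbb E[g_vZ_v]$.

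The coefficient $b_{uv}$ is determined by the past of $u$. Hence the summands of $Z_v$ are martingale differences, and so they are orthogonal.

If $\nu(\mathcal E_{uv})>0$, then $(v,u)$ is not an arc. Thus $\nu(\mathcal E_{uv})\le\eta\mu_v$ for all $u$. Also $\sum_u\nu(\mathcal E_{uv})\le\mu_v$. It follows that
$$\mathbb EZ_v^2\le p^{-2h-2}\sum_u\nu(\mathcal E_{uv})^2\le p^{-2h-2}\eta\mu_v^2.$$
Consequently,
$$\sum_v\mathbb E|g_vZ_v|\le\Lambda p^{-h-1}\sqrt\eta\sum_v\mu_v=\Lambda p^{-h-1}\sqrt\eta\,r=c.\qquad◁$$

▷ **Claim 3.** For each $0\le i\le h-1$, there are sets $J,A$ of indices such that $|J|=i$, $|A|\ge c_ir$, every index in $A$ exceeds every index in $J$, and
$$\langle F_Jg_l\rangle\ge c_i\qquad\text{for all }l\in A.$$

*Proof of the claim.* By Claim 1, $\sum_l\langle g_l\rangle\ge\alpha r/4$. Each term is at most $\Lambda$, so at least $\alpha r/(8\Lambda)$ terms are at least $\alpha/8$. This settles the case $i=0$.

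Suppose that $J,A$ have been found for some $i\le h-2$. By (5), $\langle F_J\rangle\le B$ and $\langle F_Jg_jg_l\rangle\le B$ for all $j,l$. The Cauchy–Schwarz inequality gives
$$\sum_{j,l\in A}\langle F_Jg_jg_l\rangle\ge\frac{\bigl\langle F_J\sum_{l\in A}g_l\bigr\rangle^2}{\langle F_J\rangle}\ge\frac{c_i^2|A|^2}B.$$
The diagonal terms contribute at most $B|A|$. This is at most half of the right side, because $|A|\ge c_ir\ge2B^2/c_i^2$. Hence some $j\in A$ satisfies
$$\sum_{l\in A,\ l>j}\langle F_Jg_jg_l\rangle\ge\frac{c_i^2|A|}{4B}.$$

Let $A'$ consist of the indices $l$ whose term in this sum is at least $c_i^2/(8B)$. Then
$$|A'|\ge\frac{c_i^2|A|}{8B^2}\ge c_{i+1}r.$$
For $l\in A'$, Claim 2 gives
$$\langle F_{J\cup\{j\}}g_l\rangle\ge\frac{c_i^2}{8B}-c\ge c_{i+1},$$
since $c\le c_{i+1}\le c_i^2/(16B)$. Thus $J\cup\{j\}$ and $A'$ have the required properties. ◁

Apply Claim 3 with $i=h-1$ and choose $l\in A$. Conditioning on the past of $v_l(S)$ gives
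$$\langle F_{J\cup\{l\}}\rangle=\langle F_Jg_l\rangle\ge c.$$

If $F_{J\cup\{l\}}(S)\ne0$, then $h$ specified vertices of $S$ belong to $I$. They cannot form the whole of $S\cap X$, because $I$ is independent. So $X$ contains these vertices and a further vertex of $S$, an event of probability at most $rp^{h+1}$. Since $F_{J\cup\{l\}}\le p^{-h}$, we obtain
$$\langle F_{J\cup\{l\}}\rangle\le rp=c/2,$$
a contradiction. ∎

### 5.2. Nearly disjoint edges

For classes of linear shallow-cell complexity, the next bound follows from the shallow packing lemma [9]. Here we make no assumption on the number of small edges. The sampling step is that of Clarkson and Shor [21].

**Lemma 5.3.** *Let $\mathscr C$ and $r$ be as in Lemma 5.2. There are constants $0<\rho\le1$ and $D$ with the following property. Let $H\in\mathscr C$, let $s\ge r$, and let $\mathcal P$ be a family of edges with sizes in $[s,2s)$, any two of which share fewer than $\rho s$ vertices. Then $|\mathcal P|\le Dn/s$.*

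*Proof.* Put
$$\beta=r^{-r}/32,\qquad\theta=\beta/4,\qquad k=\lceil2\Delta/\theta\rceil,\qquad\rho=\theta/k.$$
Choose $X\subseteq V$ by including each vertex independently with probability $1/s$. For $S\in\mathcal P$,
$$\Pr[|S\cap X|=r]\ge\binom{|S|}{r}s^{-r}(1-1/s)^{2s}\ge r^{-r}/16=2\beta.$$

Consider the members of $\mathcal P$ having exactly $r$ vertices in $X$. The uniform distribution on them induces a distribution on their traces. Lemma 5.2 gives a digraph on $X$ such that at least half of these members contain an arc. If there are no such members, take the empty digraph.

Let $a_v(u)$ be the probability that $(v,u)$ is an arc, and put $a_v(S)=\sum_{u\in S}a_v(u)$. Then
$$a_v(u)\le\frac1{s^2},\qquad a_v(V)\le\frac\Delta s,\qquad\sum_{S\in\mathcal P}\sum_{v\in S}a_v(S)\ge\beta|\mathcal P|.\tag{6}$$

For each $v$, fewer than $k$ members of $\mathcal P$ satisfy $a_v(S)\ge\theta/s$. Indeed, $k$ such members would give
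$$a_v(V)\ge\frac{k\theta}s-\binom k2\frac\rho s>\frac{k\theta}{2s}\ge\frac\Delta s.$$

In the last sum of (6), the terms smaller than $\theta/s$ contribute at most $2\theta|\mathcal P|=\beta|\mathcal P|/2$. There are at most $kn$ other terms, each at most $2/s$. Therefore $|\mathcal P|\le4kn/(\beta s)$. ∎

*Proof of Theorem 5.1.* Take $C\ge r$, and put $s_i=2^i\varepsilon n$ for $i\ge0$. Among the edges with sizes in $[s_i,2s_i)$, choose a maximal family $\mathcal P_i$ whose pairwise intersections have size less than $\rho s_i$. By Lemma 5.3,
$$\sum_{i\ge0}|\mathcal P_i|\le\frac{2D}\varepsilon.$$
By maximality, every large edge $S$ satisfies $|S\cap Q|\ge\rho s_i\ge\rho|Q|/2$ for some $i$ and some $Q\in\mathcal P_i$.

For each chosen edge $Q$, apply Theorem 3.1 to $H|_Q$, with $\rho/2$ in place of $\varepsilon$ and $\lambda=2t^\gamma$. Its hypothesis holds for $C$ large enough, because $|Q|\ge\varepsilon n\ge Ct^{(1+\gamma)d^*}$. Since $\log t/\log\lambda\le1/\gamma$, we obtain a $(\rho/2)$-$t$-net of $H|_Q$ of size $O(1/\gamma)$, with a constant depending only on $\mathscr C$.

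The union of these nets is an $\varepsilon$-$t$-net of $H$ of size $O(1/(\gamma\varepsilon))$. ∎

## 6. Unweighted Nets and Nets of Pairs

One might hope to combine the hypothesis of Theorem 4.1 with the threshold of Theorem 5.1. The next result rules this out. The construction uses levels of rapidly decreasing sizes, following Pyber, Rödl and Szemerédi [19].

**Theorem 6.1.** *There is a hereditary class $\mathscr C$ with $g_{\mathscr C}(\varepsilon)\le20/\varepsilon$ for all $\varepsilon$ and with the following property. For every integer $s\ge2$, there are $H\in\mathscr C$ and $\varepsilon$ with $\varepsilon n=s$ such that every $\varepsilon$-$2$-net of $H$ has at least $s/(2\varepsilon)$ members.*

*Proof.* Fix $s$. Put $\Gamma=100s^34^s$ and $\ell_j=\Gamma^{4^j}$ for $1\le j\le s$. Let $m=4s^2\ell_s^2$. Take disjoint *levels* $V_1,\dots,V_s$ with $|V_j|=m/\ell_j$. Their union has $n\le m$ vertices.

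Choose $m$ edges independently, each by taking an independent uniform vertex from every level. For an integer $1\le x\le n$, write $\ell=m/x$, and call $V_j$ *wide for $x$* if $\ell_j\le\sqrt\ell$.

▷ **Claim 4.** With probability at least $9/10$, the following holds for all $x$ and all integers $8\le\sigma\le s$. For every set $X$ of $x$ vertices, fewer than $2x/\sigma$ of the chosen edges contain at least $\sigma$ vertices of $X$ in levels wide for $x$.

*Proof of the claim.* Fix $x$ and $\sigma$, and put $k=\lceil2x/\sigma\rceil$. We may assume that some level is wide, so $\ell\ge\Gamma$.

A violation gives $k$ edges and $\sigma$ wide levels for each of them, such that the corresponding $k\sigma$ random vertices take at most $x$ values. When these vertices are exposed one at a time, at least $k\sigma/2$ repeat an earlier value. As long as at most $x$ values have appeared, a repetition in a wide level has conditional probability at most $x/|V_j|\le\ell^{-1/2}$.

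Sum over the edges, the levels, and the positions of the repetitions. Since $m/k\le s\ell$ and $\sigma\ge8$, the probability of a violation is at most
$$\binom mk2^{sk}2^{k\sigma}\ell^{-k\sigma/4}\le\bigl(\mathrm es4^s\ell^{1-\sigma/4}\bigr)^k\le\Bigl(\frac{\mathrm e}{100s^2}\Bigr)^k.$$
At most $s^2$ pairs $(x,\sigma)$ give the same $k$. Summing over $k\ge1$ proves the claim. ◁

The expected number of pairs of chosen edges sharing at least two vertices is at most $s^2\ell_s^2=m/4$. Thus there are at most $m/2$ such pairs with probability at least $1/2$. Fix an outcome with this property that also satisfies Claim 4, and delete one edge from each such pair.

The resulting hypergraph $H_s$ has at least $m/2$ edges, any two of which share at most one vertex. For $\varepsilon=s/n$, each edge needs its own pair. Every $\varepsilon$-$2$-net therefore has at least $m/2\ge s/(2\varepsilon)$ members.

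Let $\mathscr C$ be the hereditary class generated by all the $H_s$. It remains to find, for arbitrary $\varepsilon$, a small $\varepsilon$-net of $H_s|_X$. Put $x=|X|$ and $\ell=m/x$. If $\varepsilon x\le20$, take $X$. If $\varepsilon x>s$, take the empty set. Assume now that $20<\varepsilon x\le s$.

Call $V_j$ *narrow* if $\ell_j\ge s^2\ell$. The narrow levels together have at most $x/s\le1/\varepsilon$ vertices. At most one level is neither wide nor narrow: if $\ell_j>\sqrt\ell$ and $j<s$, then
$$\ell_{j+1}=\ell_j^4>\ell\,\ell_j^2\ge s^2\ell.$$

Put into the net all vertices of $X$ in narrow levels. A large edge of the trace that avoids them has at least $\sigma=\lceil\varepsilon x\rceil-1$ vertices in wide levels. By Claim 4, there are fewer than $2x/\sigma\le3/\varepsilon$ such edges. Adding one vertex from each gives a net of size at most $4/\varepsilon$. ∎

## 7. Applications

We return to the three problems of Section 1.

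### 7.1. Axis-parallel rectangles

Finite planar point sets, with edges cut out by axis-parallel rectangles, form a hereditary class with $d=4$ and $d^*=2$. Aronov, Ezra and Sharir [5] proved that this class has $\varepsilon$-nets of size $O(\frac1\varepsilon\log\log\frac1\varepsilon)$ for $\varepsilon\le1/4$. Theorem 4.1 gives the following answer to Problem 1.

**Corollary 7.1.** *There is an absolute constant $C$ such that, for $\varepsilon\le1/4$ and $n\ge Ct^4/\varepsilon^6$, every set of $n$ points in the plane has an $\varepsilon$-$t$-net for axis-parallel rectangles consisting of at most $\frac C\varepsilon\log\log\frac1\varepsilon$ disjoint sets.*

### 7.2. Pseudo-disks

Let $\mathcal B$ and $\mathcal F$ be finite families of pseudo-disks. Their intersection hypergraph has vertex set $\mathcal B$ and, for each $F\in\mathcal F$, the edge $\{B\in\mathcal B:B\cap F\ne\emptyset\}$. These hypergraphs form a hereditary class.

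Keszegh [14] proved that the edges of size two form a planar graph. Hence the class is fractionally colorable with $h=2$, and Theorem 5.1 solves Problem 2.

**Corollary 7.2.** *There is an absolute constant $C$ such that every intersection hypergraph of two families of pseudo-disks has an $\varepsilon$-$t$-net of size at most $C/\varepsilon$ whenever $\varepsilon n\ge Ct^C$.*

### 7.3. Bounded hereditary discrepancy

A hypergraph has *hereditary discrepancy at most $b$* if every trace has a red–blue coloring in which the two color counts differ by at most $b$ on each edge. An edge with more than $b$ vertices then receives both colors. Observation 2.4 and Theorem 5.1 give the following.

**Corollary 7.3.** *For every $b$, there is a constant $C$ such that every hypergraph of hereditary discrepancy at most $b$ has an $\varepsilon$-$t$-net of size at most $C/\varepsilon$ whenever $\varepsilon n\ge Ct^C$.*

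Grobler, Jiang, Ossona de Mendez, Siebertz and Vigny [11] proved that the set systems defined by a fixed first-order formula on a graph class of bounded expansion have bounded hereditary discrepancy. Planar graphs have bounded expansion, and the sets in Problem 3 are defined by one formula with parameters $u,v,w$. Corollary 7.3 therefore applies.

## 8. Concluding Remarks

For hereditary classes, small $\varepsilon$-nets give comparably small $\varepsilon$-$t$-nets on all sufficiently large vertex sets. If the threshold on $\varepsilon n$ must be independent of $\varepsilon$, then linear weighted nets suffice for a linear bound, while linear unweighted nets do not.

Theorem 5.1 gives only a sufficient condition, and we have not optimized its constants. We leave two questions open.

**Problem 4.** Which hereditary classes have $\varepsilon$-$t$-nets of size $O(1/\varepsilon)$ whenever $\varepsilon n$ exceeds a function of $t$ alone?

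**Problem 5.** Can the factor $2d$ in Theorem 4.1 be replaced by an absolute constant?
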